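# On Euclidean Tree Covers and Their Optimal Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $(1+\varepsilon)$ tree cover of a set $P\subset\mathbb R^d$ is a family of trees in which every pair of points is joined, in some tree, by a path at most $1+\varepsilon$ times their distance. Tree covers and locality-sensitive orderings both reduce proximity problems to a few one-dimensional ones. The best constructions of both pay a factor of $\log(1/\varepsilon)$ for keeping nearby scales apart. We determine how much of this factor trees need, for every constant $d\ge2$.

1. Without Steiner points, they need none of it. The optimal number of trees is $\Theta(\varepsilon^{1-d})$.
2. With Steiner points, they need a fractional power of it. The optimal number is $\varepsilon^{-(d-1)/2}\log^{(d+1)/(2d)}(1/\varepsilon)$, up to powers of $\log\log(1/\varepsilon)$. Both the upper and the lower bound are new.

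In doubling metrics, without Steiner points, the whole factor can be necessary.

## 1. Preface

Questions about distances are easier on a line, or on a tree, than in $\mathbb R^d$. One line or tree cannot reproduce the geometry of a planar point set, but a small family of them can. Chan, Har-Peled and Jones [CHJ20] made this precise for orderings. Tree covers are the counterpart in which one asks for short paths.

There is an obvious limit on how small such a family can be. The union of $t$ trees on $n$ points is a spanner with fewer than $tn$ edges, so $t$ is at least the number of edges per point that spanners need. Is this the only limit? That is, can one split an optimal number of edges into trees so that every pair finds its short path inside a single tree?

The known constructions miss this limit by a factor of $\log(1/\varepsilon)$, all for the same reason. To serve pairs at distance $\lambda$, a tree must know their positions to within $\varepsilon\lambda$. It is therefore kept idle at the scales between $\varepsilon\lambda$ and $\lambda$, and other trees have to do that work.

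We show that a tree can work at many of these scales at once. If it uses only input points, a pair is expensive only when the space between its endpoints is empty, and emptiness cannot recur at many scales. If it may use Steiner points, every scale ruins the tree for some points. One can keep that damage small, but cannot avoid it.

## 2. Introduction

**Orderings and tree covers.** We consider trees whose vertices lie in $\mathbb R^d$ and include $P$, with edges weighted by Euclidean length. Vertices outside $P$ are *Steiner points*. A tree *serves* a pair $p,q\in P$ if its path between them has length at most $(1+\varepsilon)\|p-q\|$. A *tree cover* is a family of trees that together serve all pairs. Throughout, $J=\lg(1/\varepsilon)$.

The Dumbbell Theorem of Arya, Das, Mount, Salowe and Smid [ADM+95] gives a cover by $O(\varepsilon^{-d}J)$ trees. Chan, Har-Peled and Jones [CHJ20] obtained the same number of locality-sensitive orderings. Gao and Har-Peled [GH24] reduced this to $O(\varepsilon^{1-d}J)$ for a relaxed notion of locality.

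The closest earlier work is by Chang, Conroy, Le, Milenković, Solomon and Than [CCL+24]. They gave covers by $O(\varepsilon^{1-d}J)$ trees without Steiner points, and by $O(\varepsilon^{-(d-1)/2}J)$ trees with them. The lower bounds, inherited from spanners [LS19, BT22], are smaller by a factor of $J$ in both cases.

Tree covers have also been studied in doubling metrics [BFN22, LLS+25], and for large stretch in general metrics [CHTX26, PPT26].

**Main new technique: sharing a tree between scales.** We squeeze a quadtree so that its cells become thin tubes, and place a star in each tube. Stars in strips come from [CCL+24], and the shifted quadtrees come from [Cha98, CHJ20].

The new part is how stars are assigned to trees. Earlier work assigns them by their level modulo $J$. We color them greedily from the top down, according to the conflicts that actually occur. Two ideas keep the conflicts few.

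- Without Steiner points, we grade each pair by how far one can advance from its endpoints using other input points. Pairs of grade $k$ need polynomially fewer stars as $k$ grows, and conflict with only $O(\log 2k)$ scales. This is a quantitative form of the empty-cone charging behind Yao graphs [Yao82].
- With Steiner points, we use wider tubes and lopsided stars. Almost all points of a tube approach the center from one side, and remain usable at larger scales.

**Results.**

(A) *No Steiner points.* $O(\varepsilon^{1-d})$ trees suffice, which is optimal (Theorem 3.11).

(B) *Steiner points.* Let $F=(J/\lg J)^{(d+1)/(2d)}$. Then $O(\varepsilon^{-(d-1)/2}F\lg^2J)$ trees suffice, and $\Omega(\varepsilon^{-(d-1)/2}F)$ are necessary (Theorem 3.12). In the plane the exponent of $J$ is $3/4$.

(C) *Doubling metrics.* Without Steiner points, doubling dimension $d$ can force $\Omega(\varepsilon^{-d}J)$ trees (Section 3.5.1).

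(D) *Spanners with few hops.* The optimal number of edges, $O(\varepsilon^{1-d}n)$, is attainable with paths of inverse-Ackermann many hops (Theorem 4.1).

| reference | no Steiner points | Steiner points |
|---|---|---|
| upper bound [ADM+95] | $\varepsilon^{-d}J$ | $\varepsilon^{-d}J$ |
| upper bound [CCL+24] | $\varepsilon^{1-d}J$ | $\varepsilon^{-(d-1)/2}J$ |
| **new upper bound** | $\varepsilon^{1-d}$ | $\varepsilon^{-(d-1)/2}F\lg^2J$ |
| **new lower bound** | | $\varepsilon^{-(d-1)/2}F$ |
| lower bound [LS19, BT22] | $\varepsilon^{1-d}$ | $\varepsilon^{-(d-1)/2}$ |

*Table 2.1. The number of trees, up to factors depending on $d$.*

The gains over [CCL+24] are at most logarithmic in $1/\varepsilon$. Their value is that they identify the true answer, which in case (B) is neither of the two earlier bounds. They concern trees only, and we do not reduce the number of orderings.

**Assumptions.** The dimension $d\ge2$ is fixed, and hidden constants depend only on $d$. The set $P$ is finite, and $\varepsilon$ is smaller than a constant depending on $d$. In the constructions we prove stretch $1+O(\varepsilon)$. Dividing $\varepsilon$ by a constant then gives stretch $1+\varepsilon$.

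## 3. Tree covers

### 3.1. Tubes

We use the following shifting lemma.

**Lemma 3.1** ([Cha98]; see also [CHJ20])**.** Let $D=2\lceil d/2\rceil$, and let $v_i=\frac{i}{D+1}(1,\dots,1)$ for $i=0,\dots,D$. For distinct $p,q\in[0,1)^d$, there is an $i$ such that $p+v_i$ and $q+v_i$ share a cell of the quadtree of $[0,2)^d$ of side at most $2(D+1)\|p-q\|$.

**Definition 3.2.** Fix a unit vector $\theta$, the *axis*, and a number $\phi\in(0,1]$, the *aspect*. Use orthonormal coordinates $x=(x_1,x_\perp)$ with $x_1=\langle x,\theta\rangle$. Apply the map $x\mapsto(x_1,x_\perp/\phi)$, scale and translate so that $P$ lands in $[0,1)^d$, and add one of the shifts $v_i$. The preimages of the quadtree cells are called *tubes*, and they form a *hierarchy*.

A tube of *length* $\lambda$ is a box with side $\lambda$ along the axis and side $\phi\lambda$ in the other directions. It *spans* an ordered pair $(p,q)$ of $P$ if it contains both points and
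$$q_1-p_1\ge c\lambda,\qquad\text{where } c=\frac1{3d+6}.$$

Any two points $x,y$ of such a tube satisfy $\|x_\perp-y_\perp\|^2\le d\phi^2\lambda^2$ and $\|x-y\|\le\sqrt d\,\lambda$. In each hierarchy, only finitely many tubes span a pair.

**Lemma 3.3.** There are $O(\phi^{1-d})$ hierarchies of aspect $\phi$ such that every ordered pair of distinct points of $P$ is spanned by a tube of one of them.

*Proof.* Choose $O(\phi^{1-d})$ axes so that every direction is within angle $\arctan\phi$ of one of them, and take all the shifts for each. For the axis closest to the direction of $q-p$, the map of Definition 3.2 sends $p$ and $q$ to points at distance at most $\sqrt2(q_1-p_1)$, before scaling. Lemma 3.1 gives a common tube of length at most $2\sqrt2(D+1)(q_1-p_1)\le(q_1-p_1)/c$. ∎

Both of our constructions grow a rooted forest in the same way. They start with the points of $P$ as singletons, and process some tubes of one hierarchy in order of increasing length. A processed tube picks a vertex inside it, either a current root or a new Steiner point. It makes this vertex the parent of some other roots inside the tube. At the end, the components are joined arbitrarily into a tree.

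**Observation 3.4.** At all times, a component with more than one vertex lies inside the last tube that changed it. The path from a point $p$ to its root consists of edges made by distinct tubes containing $p$. Hence the edges of this path made by tubes of length at most $\mu$ have total length $O(\mu)$.

The first claim follows by induction, since tubes are nested or disjoint. The last holds because the lengths of nested tubes decrease geometrically.

### 3.2. Covers without Steiner points

Fix a hierarchy of aspect $\phi=\sqrt\varepsilon$. Define the *excess* of a step as
$$\xi(x,y)=\|y-x\|-(y_1-x_1)\ge0.$$
If $L=y_1-x_1\ge0$ and $w=\|y_\perp-x_\perp\|$, then
$$w^2=\xi\cdot(\xi+2L),\qquad\text{and so}\qquad \xi\le\min\Big(w,\frac{w^2}{2L}\Big).\tag{3.1}$$

**Definition 3.5.** Let $A=2d/c$, and let a tube $Q$ of length $\lambda$ span $(p,q)$. A point $z\in P\cap Q$ is a *waypoint* of the pair if $p_1\le z_1\le q_1$ and
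$$\xi(p,z)+\xi(z,q)\le A\varepsilon\lambda.$$
Its *depth* is $\min(z_1-p_1,\ q_1-z_1)$. By (3.1), $p$ itself is a waypoint.

Fix a deepest waypoint $z(p,q)$, and let $\delta$ be its depth. The *grade* of the pair in $Q$ is the power of two $k$ with
$$k\le 1+\frac{\delta}{\varepsilon\lambda}<2k.$$
Note that $1\le k\le1/\varepsilon$. The *$k$-terminals* of $Q$ are the points $p$, $q$ and $z(p,q)$, taken over all pairs of grade $k$ in $Q$.

Pairs of high grade can share a few stars.

**Lemma 3.6.** The pairs of grade $k$ in $Q$ can be split into $m_k=O\big((k\varepsilon)^{-(d-1)/2}\big)$ groups with the following property. Each nonempty group has a *center* $z^*$, which is a $k$-terminal of $Q$, and every pair $(p,q)$ of the group satisfies
$$\|p-z^*\|+\|z^*-q\|\le\|p-q\|+O(\varepsilon\lambda).$$

*Proof.* Split $Q$ into $O((k\varepsilon)^{-(d-1)/2})$ columns parallel to the axis, each of side at most $\sqrt k\,\varepsilon\lambda$. Also cut $Q$ by the $O(1)$ hyperplanes $x_1=\mu$, where $\mu$ is a multiple of $c\lambda/3$. For each pair, choose such a $\mu$ with
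$$p_1+c\lambda/3\le\mu\le q_1-c\lambda/3.$$
Group the pairs by $\mu$, by the column containing $z(p,q)$, and by whether $z(p,q)$ has first coordinate at most $\mu$.

Consider a group in which that coordinate is at most $\mu$. The other case is the mirror image. Let $z^*$ be the point $z(p,q)$ of the group with the largest first coordinate.

Take any pair $(p,q)$ of the group, and write $z=z(p,q)$. Since $q_1-z^*_1\ge c\lambda/3$, (3.1) gives $\xi(z^*,q)=O(\varepsilon\lambda)$.

Next let $L=z_1-p_1$, so that $L\ge(k-1)\varepsilon\lambda$. By (3.1) and the choice of the columns,
$$\|z_\perp-p_\perp\|^2\le A\varepsilon\lambda(A\varepsilon\lambda+2L),\qquad \|z^*_\perp-z_\perp\|^2\le dk\varepsilon^2\lambda^2\le d\varepsilon\lambda(L+\varepsilon\lambda).$$
Put $L^*=z_1^*-p_1\ge L$. Then $\|z^*_\perp-p_\perp\|^2=O(\varepsilon\lambda(L^*+\varepsilon\lambda))$. Now (3.1) gives $\xi(p,z^*)=O(\varepsilon\lambda)$, using its first bound if $L^*\le\varepsilon\lambda$ and its second bound otherwise.

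Finally, $\|p-z^*\|+\|z^*-q\|=q_1-p_1+\xi(p,z^*)+\xi(z^*,q)$, and $q_1-p_1\le\|p-q\|$. ∎

Pairs of low grade cannot occur at many scales around one place. The reason is that an endpoint of a shorter pair would be a deep waypoint for a longer one.

**Lemma 3.7.** Let $Q'$ be a tube of length $\lambda'$. Among its proper ancestors of length at most $\lambda'/\varepsilon$, only $O(\log 2k)$ have a $k$-terminal in $Q'$.

*Proof.* There are at most $J$ such ancestors in all. If $k\varepsilon>c/8$, then $J=O(\log2k)$ and we are done. So assume $2k\varepsilon\le c/4$.

Let $x$ be a $k$-terminal belonging to a pair $(p,q)$ in a tube of length $\lambda$. Call it a *rear* terminal if
$$0\le x_1-p_1<2k\varepsilon\lambda\qquad\text{and}\qquad\xi(p,x)\le A\varepsilon\lambda.$$
Every $k$-terminal is either a rear terminal or satisfies the mirror-image condition at $q$. By symmetry, it suffices to count ancestors with a rear terminal in $Q'$.

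Discard the $O(1)$ ancestors of length less than $4\lambda'/c$. Let $Q_1$ be the smallest remaining ancestor with a rear terminal in $Q'$, and let $\lambda_1$ be its length. Let $y$ be the front endpoint of that terminal's pair. Then every $x\in Q'$ satisfies
$$y_1-x_1\ \ge\ c\lambda_1-2k\varepsilon\lambda_1-\lambda'\ \ge\ c\lambda_1/2.$$

Put $C=2A(A+4)/c$. Suppose that an ancestor $Q$ of length $\lambda$ has a rear terminal $x\in Q'$, belonging to the pair $(p,q)$, and that
$$Ck\varepsilon\lambda\le\lambda_1\le c\lambda/4.\tag{3.2}$$
Then $y\in Q_1\subset Q$. Moreover,
$$y_1-p_1\ge c\lambda_1/2,\qquad q_1-y_1\ge c\lambda-2k\varepsilon\lambda-\lambda_1\ge c\lambda/2.$$

By (3.1), $\|x_\perp-p_\perp\|^2\le A(A+4)k\varepsilon^2\lambda^2$. Since $x,y\in Q_1$, we also have $\|y_\perp-x_\perp\|^2\le d\varepsilon\lambda_1^2$. Applying (3.1) again, and then (3.2),
$$\xi(p,y)\le\frac{2d\varepsilon\lambda_1^2+2A(A+4)k\varepsilon^2\lambda^2}{c\lambda_1}\le\Big(\frac d2+1\Big)\varepsilon\lambda,\qquad \xi(y,q)\le\frac dc\,\varepsilon\lambda.$$
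The sum is at most $A\varepsilon\lambda$, so $y$ is a waypoint of $(p,q)$. Its depth is at least $c\lambda_1/2\ge2k\varepsilon\lambda$. This contradicts the fact that the pair has grade $k$.

So (3.2) fails for every ancestor we are counting. Each of the remaining ones has length in $[\lambda_1,4\lambda_1/c)$ or in $(\lambda_1/(Ck\varepsilon),\ \lambda_1/\varepsilon]$. These ranges contain $O(\log2k)$ levels. ∎

**Lemma 3.8.** There are $O(\varepsilon^{-(d-1)/2})$ trees on $P$ such that every pair spanned in the hierarchy has stretch $1+O(\varepsilon)$ in one of them.

*Proof.* Fix $k$, and consider the tubes that have a pair of grade $k$. Color them in order of decreasing length. A tube $Q'$ avoids the colors of those ancestors counted in Lemma 3.7. Thus $O(\log 2k)$ colors suffice.

For each color and each index $g\le m_k$, grow a forest as in Section 3.1. Process the tubes of that color whose $g$th group is nonempty. At such a tube $Q$, take the root of the component containing the group's center $z^*$. Make it the parent of all other roots in $Q$.

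Let $(p,q)$ be a pair of the group, and let $\lambda$ be the length of $Q$. The points $p$, $q$ and $z^*$ are $k$-terminals of $Q$. By the coloring, every previously processed tube containing one of them has length less than $\varepsilon\lambda$. By Observation 3.4, just before $Q$ is processed, each of the three points is within tree distance $O(\varepsilon\lambda)$ of its root.

Afterwards, the tree distance from $p$ to $q$ is therefore at most
$$\|p-z^*\|+\|z^*-q\|+O(\varepsilon\lambda).$$
By Lemma 3.6 and $\|p-q\|\ge c\lambda$, this is $(1+O(\varepsilon))\|p-q\|$.

Summing over the powers of two $k$, the number of trees is
$$\sum_k O\big((k\varepsilon)^{-(d-1)/2}\log 2k\big)=O(\varepsilon^{-(d-1)/2}),$$
since $d\ge2$. ∎

### 3.3. Covers with Steiner points

We now widen the tubes by a factor of $\sqrt K$, so that fewer axes are needed. Each star will make only the points of one small box travel backwards.

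**Lemma 3.9.** Let $K\le1/\varepsilon$ be a power of two that exceeds a suitable constant, and let $h=\lceil\log_K(1/\varepsilon)\rceil$. Then $P$ has a Steiner tree cover of stretch $1+O(\varepsilon)$ and size
$$O\big((K\varepsilon)^{-(d-1)/2}\,(K^d+h)\,\log K\,\log 2h\big).$$

*Proof.* Take the hierarchies of Lemma 3.3 with $\phi=\sqrt{K\varepsilon}$. As in [CHJ20], split the levels of each by their residue modulo $\lg K$.

Fix one hierarchy and one residue, and keep only those levels. A tube of length $\lambda$ now has $K^d$ *children* of length $\lambda/K$, and we count *generations* accordingly. It suffices to handle the pairs spanned by these tubes with $O((K^d+h)\log 2h)$ trees.

*Hubs.* Let $B$ be a child of a tube $Q$ of length $\lambda$. Call $B$ a *target* if it contains the front point $q$ of a pair $(p,q)$ spanned by $Q$. The *hub* $z(B)$ is the point on the center line of $B$ at distance $\lambda/K$ behind its rear face. The *feeders* of $B$ are the children of $Q$ that lie entirely at least $c\lambda/2$ behind the hub.

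Assume $K\ge6/c$. Then the hub lies in $Q$. Moreover, for every pair $(p,q)$ spanned by $Q$ with $q\in B$, the child containing $p$ is a feeder of $B$.

*Colors.* Color the targets from the top down. Each avoids the colors of its siblings, and of its ancestors within $h$ generations. This uses at most $K^d+h$ colors.

Choose an even $s=O(\log 2h)$, $s\ge2$, and distinct sets $R_0,\dots,R_{h-1}\subset\{1,\dots,s\}$ of size $s/2$. None of them contains another. (Such families are used for color reduction in distributed computing [Lin92].) For a tube $Q$ of generation $i$, put $R(Q)=R_{i\bmod h}$.

*Trees.* There is one tree for each color $\chi$ and each $\tau\in\{1,\dots,s\}$. It processes the tubes $Q$ that have a child $B$ of color $\chi$ and satisfy $\tau\in R(Q)$. At such a tube, create a Steiner vertex at $z(B)$. Make it the parent of all roots lying in $B$ or in a feeder of $B$.

*Choosing a tree for a pair.* Let $Q$ span $(p,q)$, let $B$ be its child containing $q$, and let $\chi$ be the color of $B$. Call a tube *close* if it contains $p$ and lies between $1$ and $h-1$ generations below $Q$. Tubes further down have length at most $\varepsilon\lambda$.

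Among the children of close tubes, those containing $p$ are nested and lie within $h$ generations of each other. So at most one of them has color $\chi$. If one does, let $Q^*$ be its parent and choose $\tau\in R(Q)\setminus R(Q^*)$. Otherwise choose any $\tau\in R(Q)$.

In the tree $(\chi,\tau)$, the tube $Q$ is processed and attaches the components of both $p$ and $q$ to $z(B)$. Also, every edge that a close tube adds above $p$ starts in a feeder.

*The stretch.* Let $u$ be the unit vector along $q-p$. It makes an angle $O(\phi)$ with the axis. Orient the tree path from $p$ to $q$. Its length exceeds $\|p-q\|$ by
$$\sum_e\big(\|e\|-\langle e,u\rangle\big),$$
summed over its edge vectors. An edge at angle $\alpha$ to $u$ contributes at most $\|e\|\alpha^2/2$. There are four kinds of edges.

- *Edges made by tubes of length at most $\varepsilon\lambda$.* Their total length is $O(\varepsilon\lambda)$, by Observation 3.4. They include all edges between $q$ and its root in $B$, because no descendant of $B$ within $h$ generations has color $\chi$.
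- *Edges made by close tubes.* Each goes from a feeder to a hub, so its angle to the axis, and hence to $u$, is $O(\phi)$. Their total length is $O(\lambda/K)$.
- *The edge from $z(B)$ into $B$.* It advances by at least $\lambda/K$ and moves sideways by $O(\phi\lambda/K)$. So it too has angle $O(\phi)$ and length $O(\lambda/K)$.
- *The edge into $z(B)$ from the child containing $p$.* It equals $q-p+v$, where $|v_1|=O(\lambda/K)$ and $\|v_\perp\|=O(\phi\lambda/K)$. The component of $v$ orthogonal to $u$ is $O(\phi\lambda/K)$. For $K$ above a constant, the edge has angle $O(\phi/K)$ and length $O(\lambda)$.

The total contribution is $O(\varepsilon\lambda+\phi^2\lambda/K)=O(\varepsilon\lambda)=O(\varepsilon\|p-q\|)$. ∎

### 3.4. A lower bound with Steiner points

We show that no tree does much better than the lopsided stars above.

We need one fact about nearly straight curves. Let a curve from $a$ to $b\ne a$ have length at most $\|b-a\|+\Delta$, and let $u$ be the unit vector along $b-a$. If the curve reaches $y$ exactly $t$ units of length after $x$, then
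$$\|y-x-tu\|\le\sqrt{2t\Delta}.\tag{3.3}$$
Indeed, the rest of the curve advances along $u$ by at most its length, so $\langle y-x,u\rangle\ge t-\Delta$. Expanding the square and using $\|y-x\|\le t$ gives (3.3).

Let $P$ be the grid of spacing $1/\lceil\varepsilon^{-2}\rceil$ in the unit cube, and let $n=|P|$. Every cylinder below has all its dimensions larger than the spacing. It therefore contains $O(n\cdot\text{volume})$ points of $P$.

A *scale* is a power of two $\ell\in[\sqrt\varepsilon,1/4]$. There are $\Theta(J)$ scales. An ordered pair has scale $\ell$ if $\ell\le\|p-q\|<2\ell$, and it then gets *weight* $1/(n^2\ell^d)$. Each scale has total weight $\Theta(1)$.

**Lemma 3.10.** Let $k=(J/\lg J)^{1/d}$. The pairs served by any one tree have total weight
$$O\big(\varepsilon^{(d-1)/2}\,J\,k^{-(d+1)/2}\big).$$

*Proof.* Root the tree and attach an infinite ray at the root. For $x\in P$, let $\gamma_x(s)$ be the point reached after walking distance $s$ from $x$ towards the root and then along the ray. The function
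$$e_x(s)=s-\|\gamma_x(s)-x\|$$
is nondecreasing.

Consider a served pair $(p,q)$ of scale $\ell$. The two walks merge at a point $z=\gamma_p(s_p)=\gamma_q(s_q)$. At the cost of a factor of two, we count only pairs with $s_q\le s_p$. Then $\ell/2\le s_p\le3\ell$.

The tree path from $p$ to $q$ satisfies (3.3) with $\Delta=2\varepsilon\ell$. We write $u$ for its direction. Also $e_p(s_p)\le2\varepsilon\ell$ and $e_q(s_q)\le2\varepsilon\ell$. Put
$$t=\ell/k,\qquad \tau=\ell/J^2.$$

*Claim.* Fix $p$, $\ell$, a number $\rho\in[\tau,\ell]$, and an interval of length $\rho$. The served pairs with $s_p$ in that interval and $s_q\le\rho$ have total weight
$$O\big(n^{-1}\varepsilon^{(d-1)/2}(\rho/\ell)^{(d+1)/2}\big).$$

To see this, let $s\ge\ell/2$ be the smallest value of $s_p$ among these pairs, and put $a=\gamma_p(s)$. By (3.3), $u$ is within $O(\sqrt\varepsilon)$ of $(a-p)/s$. The tree path from $a$ to $q$ has length at most $2\rho$. So (3.3) places $q$ within $O(\sqrt{\varepsilon\ell\rho})$ of a fixed segment of length $O(\rho)$. This region has volume $O(\rho(\varepsilon\ell\rho)^{(d-1)/2})$, which proves the claim.

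We now split the served pairs into three cases.

*Case 1: $s_q\le\tau$.* Cover the range of $s_p$ by $O(J^2)$ intervals of length $\tau$. Apply the claim, and sum over $p$ and $\ell$. The total weight is
$$O\big(J\cdot J^2\cdot J^{-(d+1)}\varepsilon^{(d-1)/2}\big)=O(\varepsilon^{(d-1)/2}).$$

*Case 2: $s_q\le t$ and $e_p(s_p+2t)>2\varepsilon\ell$.* Since $e_p$ is monotone and $e_p(s_p)\le2\varepsilon\ell$, the value $s_p$ lies in an interval of length $2t$ determined by $p$ and $\ell$. By the claim, the total weight is $O(\varepsilon^{(d-1)/2}Jk^{-(d+1)/2})$.

*Case 3: all other pairs.* Here $s_q>\tau$. Moreover, either (a) $s_q>t$, or (b) $s_q\le t$ and $e_p(s_p+2t)\le2\varepsilon\ell$.

The two walks reach $z$ from opposite directions and then continue together, so one of them must turn. To make this precise, put $u_p=u$, $u_q=-u$, and $y=\gamma_p(s_p+\tau)=\gamma_q(s_q+\tau)$. Choose $x\in\{p,q\}$ with $\langle y-z,u_x\rangle\le0$. By (3.3),
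$$z-\gamma_x(s_x-\tau)=\tau u_x+O(\sqrt{\varepsilon\ell\tau}),$$
and the error term is $O(J\sqrt\varepsilon\,\tau)$. Since $\|(y-z)+\tau u_x\|\le\sqrt2\,\tau$, for small $\varepsilon$ we get
$$\|y-\gamma_x(s_x-\tau)\|\le\tfrac32\tau.$$
The arc between these two points has length $2\tau$. Hence $e_x(s_x+\tau)\ge\tau/2$, and so
$$e_x(\ell/J^2)\le2\varepsilon\ell\qquad\text{and}\qquad e_x(4\ell)\ge\ell/(2J^2).\tag{3.4}$$
We charge the pair to $(x,\ell)$. In subcase (b), necessarily $x=q$, because $e_p(s_p+\tau)\le2\varepsilon\ell<\tau/2$.

A point $x$ satisfies (3.4) for only $O(\lg J)$ scales. Indeed, if it did so for $\ell$ and for some $\ell'\ge4J^2\ell$, then
$$\frac{\sqrt\varepsilon}{2J^2}\le e_x(4\ell)\le e_x(\ell'/J^2)\le2\varepsilon,$$
which is false for small $\varepsilon$.

Next we show that, in each subcase, $(x,\ell)$ determines the line direction $\pm u$ to within $O(\sqrt{k\varepsilon})$.

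- In subcase (a), both $s_p$ and $s_q$ exceed $t$. By (3.3), $(\gamma_x(t)-x)/t$ is within $O(\sqrt{k\varepsilon})$ of $u_x$.
- In subcase (b), the curve $\gamma_p$ on $[0,s_p+2t]$ satisfies (3.3) with $\Delta=2\varepsilon\ell$ and some direction $u'$. Both $u$ and $u'$ are within $O(\sqrt\varepsilon)$ of $(z-p)/s_p$. The arc of $\gamma_q$ on $[t,2t]$ is part of this curve. So $(\gamma_q(2t)-\gamma_q(t))/t$ is within $O(\sqrt{k\varepsilon})$ of $u'$, and hence of $u$.

Thus the partner of $x$ lies in one of two cylinders of length $O(\ell)$ and radius $O(\sqrt{k\varepsilon}\,\ell)$. The weight charged to $(x,\ell)$ is $O(n^{-1}(k\varepsilon)^{(d-1)/2})$. In total, Case 3 has weight $O((k\varepsilon)^{(d-1)/2}\lg J)$.

Since $k^d=J/\lg J$, we have $k^{(d-1)/2}\lg J=Jk^{-(d+1)/2}$. Adding the three cases proves the lemma. ∎

### 3.5. The result

**Theorem 3.11.** Every finite $P\subset\mathbb R^d$ has a $(1+\varepsilon)$ tree cover by $O(\varepsilon^{1-d})$ trees without Steiner points. Some sets require $\Omega(\varepsilon^{1-d})$ trees.

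*Proof.* Apply Lemma 3.8 to each of the $O(\varepsilon^{-(d-1)/2})$ hierarchies of Lemma 3.3. The lower bound is due to Le and Solomon [LS19]; a short proof is in Appendix A. ∎

**Theorem 3.12.** Let $J=\lg(1/\varepsilon)$ and $F=(J/\lg J)^{(d+1)/(2d)}$. Every finite $P\subset\mathbb R^d$ has a $(1+\varepsilon)$ Steiner tree cover by
$$O\big(\varepsilon^{-(d-1)/2}F\lg^2J\big)$$
trees. A sufficiently fine grid requires $\Omega(\varepsilon^{-(d-1)/2}F)$ trees.

*Proof.* For the upper bound, use Lemma 3.9 with $K=\Theta((J/\lg J)^{1/d})$. Then $h=O(J/\lg J)=O(K^d)$, and $K^{(d+1)/2}=\Theta(F)$. Both $\log K$ and $\log 2h$ are $O(\lg J)$.

For the lower bound, the pairs of Section 3.4 have total weight $\Theta(J)$. By Lemma 3.10, serving all of them takes $\Omega(\varepsilon^{-(d-1)/2}k^{(d+1)/2})$ trees, and $k^{(d+1)/2}=F$. ∎

#### 3.5.1. Discussion

**Doubling metrics.** Theorem 3.11 depends on the presence of waypoints, and it has no analogue in doubling metrics. There, the optimal size is $\varepsilon^{-d}$ up to logarithmic factors, where $d$ is the doubling dimension [LLS+25]. The following example shows that a factor of $J$ is needed for trees without Steiner points.

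Let $J$ be an integer. Take all strings of length $2J$ over an alphabet of size $2^d$. Two distinct strings are at distance $2^{-i}$, where $i$ is the length of their longest common prefix. This is an ultrametric of doubling dimension $d$. For each of the $J$ distances $\ell\in\{1,\frac12,\dots,2\varepsilon\}$, spread one unit of weight evenly over the ordered pairs at that distance.

Root a spanning tree, and suppose it serves a pair at distance $\ell$. Its path between them has one edge of length $\ell$. The other edges have total length at most $\varepsilon\ell\le\varepsilon$. So, for one endpoint $p$, the long edge is the first edge longer than $\varepsilon$ on the way from $p$ to the root.

Thus $p$ alone determines that edge, and with it $\ell$. The other endpoint lies within $\varepsilon\ell$ of the far end of the edge. This allows only an $O(\varepsilon^d)$ fraction of the points at distance $\ell$ from $p$. One tree therefore serves weight $O(\varepsilon^d)$, and $\Omega(\varepsilon^{-d}J)$ trees are required.

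**Degrees.** Our trees have vertices of large degree. Chang et al. [CCL+24] obtain trees of bounded degree with their larger bound $O(\varepsilon^{1-d}J)$. Theorem 3.11 does not subsume that result.

## 4. Applications

A tree cover lets one solve a path problem once per tree. We give one example in which the resulting dependence on $\varepsilon$ is optimal.

Let $\alpha_r$ denote the usual inverse-Ackermann hierarchy, so that $\alpha_2(n)=\Theta(\log n)$ and $\alpha_4(n)=\Theta(\log^*n)$. We have $\alpha_r(n)=O(1)$ for some $r=O(\alpha(n))$, where $\alpha$ is the inverse Ackermann function.

Solomon [Sol13] proved the following for every $n$-vertex tree and every $r\ge2$. There is a graph on its vertices with $O(n\alpha_r(n))$ edges in which any two vertices are joined by a path of at most $r$ edges, and this path is a subsequence of their path in the tree.

**Theorem 4.1.** Let $P$ be a set of $n$ points in $\mathbb R^d$, and let $r\ge2$. There is a graph on $P$ with $O(\varepsilon^{1-d}n\,\alpha_r(n))$ edges in which every pair $p,q$ is joined by a path with at most $r$ edges and length at most $(1+\varepsilon)\|p-q\|$. In particular, $O(\varepsilon^{1-d}n)$ edges suffice for some $r=O(\alpha(n))$.

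*Proof.* Apply Solomon's construction to each tree of Theorem 3.11 and take the union. By the triangle inequality, skipping vertices of a path does not increase its length. ∎

The bound $O(\varepsilon^{1-d}n)$ cannot be improved even if the number of hops is unrestricted [LS19].

## 5. Conclusion

Without Steiner points, Euclidean tree covers are as economical as spanners: requiring each short path to stay inside one tree costs only a constant factor. With Steiner points, the optimal size exceeds the spanner lower bound by a fractional power of $\log(1/\varepsilon)$, and we have determined the exponent.

A factor of $(\log\log(1/\varepsilon))^2$ remains between the two bounds of Theorem 3.12. We also do not know whether the size in Theorem 3.11 can be attained with bounded degree, or maintained efficiently under insertions and deletions.

## A. Proofs

### A.1. The lower bound in Theorem 3.11

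This bound is known [LS19]. Let $\Gamma$ be a grid of spacing $4\varepsilon$ in a $(d-1)$-dimensional cube of diameter $1/2$, so that $|\Gamma|=\Omega(\varepsilon^{1-d})$. Let $P=\{0,1\}\times\Gamma$.

Take $a$ and $b$ in different copies of $\Gamma$. A path between them of length at most $(1+\varepsilon)\|a-b\|<3$ crosses between the copies exactly once, along an edge $a'b'$. The function $w\mapsto\sqrt{1+w^2}$ is $\frac12$-Lipschitz on $[0,\frac12]$, so
$$\|a'-b'\|\ge\|a-b\|-\tfrac12\big(\|a-a'\|+\|b-b'\|\big).$$
If $(a',b')\ne(a,b)$, the path therefore has length at least $\|a-b\|+2\varepsilon$. This exceeds $(1+\varepsilon)\|a-b\|$, since $\|a-b\|<2$.

Hence a cover must contain all $|\Gamma|^2$ edges between the copies. Each tree has fewer than $2|\Gamma|$ edges, so more than $|\Gamma|/2$ trees are needed. ∎
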